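# Finite Size Renormalisation Group Predictions for the Random Phase Sine-Gordon Model: a Proof at Weak Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** On finite lattices the correlator of the random phase sine-Gordon model has a $\log^2 r$ component on both sides of the critical temperature. This has been explained by a truncated one-loop renormalisation group (RG) estimate. We prove that the estimate, including its lattice constant, is asymptotically exact at weak disorder $\lambda$. The theorem holds at all distances on lattices of side up to $\exp(c/\lambda^2)$, which reaches into the nonlinear part of the flow. The proof uses no replicas and controls all higher orders and irrelevant operators.

## I. Introduction

The random phase sine-Gordon model describes an elastic surface pinned by periodic quenched disorder. The replica RG predicts a logarithmic correlator above a temperature $T_c$. Below $T_c$ it predicts an additional $\log^2r$ term, with universal coefficient $b_2=2\tau^2$ at small $\tau=1-T/T_c$ [1–3].

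Simulations instead find a coefficient that depends on the disorder strength and survives above $T_c$. Lancaster and Ruiz-Lorenzo [4] reproduced this by inserting the running one-loop couplings into the Gaussian correlator. They stressed that this is not a full finite size theory, since it omits corrections to the correlator, higher orders of the flow and irrelevant operators.

Later work carried the replica calculation to two loops [5] and tested the amplitude numerically [6]. On the rigorous side there is a logarithmic lower bound [7], while super-roughness is discussed as a conjecture [7,8]. We know of no proof of the flow equations themselves.

Here we prove the finite size prediction, with an error bound, for the lattice model simulated in [4]. The limit $\lambda\to0$ with $\lambda^2\log L$ fixed is analogous to the marginal weak disorder limit of [9]. We need $\lambda^2\log L$ to be below a small constant, so we do not prove super-roughness as $L\to\infty$ at fixed $\lambda$.

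We borrow several tools: the finite range decomposition of [10] and its square root [11], the Polchinski equation and its diffusion [12,13], and comparison with an approximate flow by stochastic control [14]. Treating running couplings as random fields is familiar from [15]. The new steps are a cutoff that makes the quenched flow local, a bound that removes this cutoff, and the derivation of a closed flow for the variances.

Section II states the result, section III sets up the RG, and section IV proves the theorem. The appendices treat locality, irrelevant operators and the RG coefficients.

## II. Model and Result

On $\Lambda=(\mathbb Z/L\mathbb Z)^2$ consider the weight $e^{-H/T}$ with

$$H=\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2-\lambda\sum_x\cos2\pi(\phi_x-\eta_x).$$

The $\eta_x$ are independent and uniform on $[0,1)$, and $\phi$ is taken modulo a global integer shift. Let $T_c=2/\pi$ and

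$$G(r)=\overline{\langle(\phi_r-\phi_0)^2\rangle},\qquad P_L(r)=\frac1{L^2}\sum_{k\ne0}\frac{1-\cos k\cdot r}{4-2\cos k_1-2\cos k_2}.$$

Let $y(l)$ solve

$$y'=2\tau y-y^2,\qquad y(0)=y_0=\frac\pi2e^{-2\gamma_E}\Big(\frac\lambda{2T}\Big)^2.\tag{1}$$

**Theorem 1.** *For every $K$ there are $c_K>0$ and $C_K$ such that, if*

$$|\tau|\log L\le K,\qquad \lambda^{-1}\le\log L\le c_K\lambda^{-2},$$

*then for all $r\ne0$ in $\Lambda$*

$$\Big|G(r)-TP_L(r)-\frac1{4\pi^2}\int_0^{\log|r|}(\log|r|-l)\,y(l)^2\,dl\Big|\le C_K\lambda|\log\lambda|^{C_K}.\tag{2}$$

Equation (1) is the flow of [1] with the lattice coefficient proposed in [4]. The integral in (2) is of order one when $\log|r|\asymp\lambda^{-2}$. At $T=T_c$ it equals $y_0\log|r|-\log(1+y_0\log|r|)$.

To extract $b_2$, take $\rho=\log|r|\asymp\lambda^{-2}$ and fit $G=b_1P_L+b_2P_L^2$ through the distances $|r|$ and $|r|^{1/2}$. Since $P_L(r)=\rho/2\pi+O(1)$, equation (2) gives

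$$b_2=(1+o(1))\;2\int_0^1\min(s,1-s)\,y(s\rho)^2\,ds .$$

Thus $b_2$ is positive and of order $\lambda^4$ on both sides of $T_c$. Below $T_c$ its leading value lies below, at or above $2\tau^2$ according as $y_0$ lies below, at or above $2\tau$.

**Conventions.** Constants $C,c,a$ depend only on $K$. We fix a small $\delta$, then a large $N$, and finally $c_K$; the hypotheses force $\lambda\le c_K$. Put $w=N|\log\lambda|$. We write $\tilde O(X)$ for a bound $X|\log\lambda|^{O(1)}$, with constants depending on these choices. For random variables the bound is meant in $L^p$, for $p$ up to any fixed power of $|\log\lambda|$, unless a norm is specified.

Put $\varphi=2\pi\phi$ and $\theta=-2\pi\eta$. Let $E$ and $\|\cdot\|_p$ refer to the uniform law of $\theta$. We write $D$ for the gradient in $\theta$, $\partial_b=b\cdot D$, and $\nabla$ for the lattice gradient.

The free field has covariance $\mathcal C=\kappa(-\Delta)^{-1}$, with $\kappa=4\pi(1-\tau)$, and a uniform zero mode. Let $F(\theta)$ be the logarithm of the free average of $\exp(\frac\lambda T\sum\cos(\varphi_x+\theta_x))$. For $f=\delta_r-\delta_0$, a Gaussian shift gives

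$$\langle e^{sf\cdot\varphi}\rangle=\exp\big[\tfrac12s^2f\cdot\mathcal Cf+F(\theta+s\mathcal Cf)-F(\theta)\big].$$

Derivatives of $F$ have mean zero, so

$$G(r)=TP_L(r)+\frac1{4\pi^2}\|\partial_{\mathcal Cf}F\|_2^2.\tag{3}$$

This is the statistical tilt symmetry [16].

## III. Renormalisation Group

### A. Scales

Let $\psi(x)\propto\sum_\pm\operatorname{sinc}^8((x\pm1)/8)$, normalised by $\int_0^\infty x\psi\,dx=\frac12$. Then $\psi\asymp(1+|x|)^{-8}$, and $\hat\psi$ is supported in $[-1,1]$. Following [10], for $\omega=8\sin^2(\vartheta/2)$ put

$$W_\ell(\omega)=\sum_{n\in\mathbb Z}\psi(\ell(\vartheta-2\pi n)).$$

By Poisson summation this is a polynomial in $\omega$ of degree at most $\ell$. Also $\int_0^\infty\ell W_\ell\,d\ell=1/\omega$.

Write $\ell=\ell_t=e^t$, and let $\omega$ stand for $-\Delta$. For $0\le t\le t_*=\log(L/100)$ define

$$\dot C_t=\kappa\ell^2W_\ell\asymp\ell^2(1+\ell^2\omega)^{-4},\qquad C_t=C_0+\int_0^t\dot C_s\,ds.\tag{4}$$

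Here $C_0=\kappa\int_0^1\ell W_\ell\,d\ell$ is a multiple of the identity. The norm $\|b\|_t^2=b\cdot\dot C_t^{-1}b$ is comparable to $\sum_{j\le4}\ell^{2j-2}\sum_x|\nabla^jb|^2$.

The kernel $c_t(x)$ of $C_t$ vanishes for $|x|>\ell$. Put $\alpha=2\sqrt2e^{\gamma_E}$. The expansion of the lattice potential kernel [17], together with (4), gives for $x\neq0$

$$c_t(0)-c_t(x)=2(1-\tau)\log(\alpha|x|)+O(|x|^{-2}+|x|^2\ell^{-2}).\tag{5}$$

In particular $e^{c_t(0)}\asymp\ell^2$, because $|\tau|t\le K$.

We replace the uniform zero mode by a Gaussian constant of variance $\log^2L$. This changes (3) by less than any power of $L$. Call the resulting covariance $C_\infty$. Set $\dot C_t=C_\infty-C_{t_*}$ on $[t_*,t_*+1]$, and denote the final time by $\infty$. Let $C_{s,t}=C_t-C_s$, and let $\mathcal P_{s,t}$ average over shifts of $\theta$ with this covariance. A subscript $*$ means $t_*$.

A polynomial that is nonnegative on $[0,8]$ is a sum of squares weighted by $1$, $\omega$, $8-\omega$ and $\omega(8-\omega)$ (Markov–Lukács). Each weight is the square of a vector valued local operator. Hence $\dot C_t=\mathcal D^*\mathcal D$ for $t\le t_*$, with $\mathcal D$ a convolution of range at most $3\ell$, as in [11].

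Let $\Gamma_{t,x}$ be $\mathcal D^*1_{B(x,\ell)}\mathcal D$, averaged over the lattice symmetries fixing $x$, and normalised so that $\dot C_t=\ell^{-2}\sum_x\Gamma_{t,x}$. It is supported in $B(x,4\ell)$.

A *probe* at $(t,x)$ is any matrix $0\le\Gamma\le C\dot C_t$ supported in $B(x,C\ell)$. We put $D_\Gamma=\Gamma^{1/2}D$ and $D_{t,x}=D_{\Gamma_{t,x}}$.

### B. The flow and its cutoff

Let $F_t$ be defined like $F$, with covariance $C_t$. It solves the Polchinski equation

$$\partial_tF_t=\tfrac12\dot C_t\!:\!D^2F_t+\tfrac12\ell^{-2}\sum_x|Y_{t,x}|^2,\qquad Y_{t,x}=D_{t,x}F_t .$$

The initial value $F_0$ is a sum of single site terms of size $O(\lambda)$. We compare $F_t$ with

$$\tilde F_t=\mathcal P_{0,t}F_0+\int_0^t\ell_s^{-2}\sum_y\mathcal P_{s,t}\Theta_{s,y}\,ds,\qquad\Theta_{s,y}=\tfrac12|V_{s,y}|^2,\tag{6}$$

where $V$ is a cut off version of the force $\tilde Y_{t,x}=D_{t,x}\tilde F_t$. We call the $\Theta_{s,y}$ *sources*, and count the terms of $F_0$ as sources at time zero.

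To define $V$, write $\tilde F_t^{\le s}=\mathcal P_{s,t}\tilde F_s$ and $\tilde F_t^{>s}=\tilde F_t-\tilde F_t^{\le s}$. Let $s_n=n\log16$ and $\operatorname{cut}(Z)=Z\min(1,\delta/|Z|)$. For $t<s_2$ take $V=\tilde Y$. For $t\in[s_n,s_{n+1})$ with $n\ge2$ take

$$Z_{t,x}=D_{t,x}\tilde F^{\le s_{n-1}}_{s_n-1},\qquad V_{t,x}=\mathcal P_{s_n-1,t}\operatorname{cut}(Z_{t,x})+D_{t,x}\tilde F_t^{>s_{n-1}}.$$

Only the force inherited from earlier steps is cut, and it is smoothed afterwards. Note that

$$\tilde Y_{t,x}-V_{t,x}=\mathcal P_{s_n-1,t}(Z_{t,x}-\operatorname{cut}Z_{t,x}).\tag{7}$$

**Proposition 2 (locality).** *The flow (6) exists on $[0,t_*]$, and $|V_{t,x}|\le C\delta$. For $R\ge C$, changing the phases outside $B(x,R\ell)$ changes $V_{t,x}$, $Z_{t,x}$ and $\tilde Y_{t,x}$ by at most $C\delta e^{-cR}$.*

To *localise* such a function is to average it over the phases beyond the radius $R\ell$ with $R=\log^2\lambda$. This changes it by less than any power of $\lambda$.

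### C. Running couplings

Let $\Pi_Q$ project onto the functions that acquire a factor $e^{iQ\chi}$ when all phases are rotated by $\chi$. For local functions define

$$\mathcal Z_s=e^{c_*(0)/2}\,\Pi_1\mathcal P_{s,*},\qquad\mathcal M^j_s=\partial_{x_j}\Pi_0\mathcal P_{s,*}.$$

Here $\partial_{x_j}$ shifts the phase at $x$ by its coordinate $x_j$. Before applying $\mathcal M$ we average a source over the phases beyond distance $L/8$. At the times used below this changes it by less than any power of $\lambda$.

For $t\le t_*-w$ set

$$z_{t,y}=\int_0^t\ell_s^{-2}\mathcal Z_s\Theta_{s,y}\,ds,\qquad\mu_{t,y}=\int_0^t\ell_s^{-2}\mathcal M_s\Theta_{s,y}\,ds,$$

including the sources at time zero. These are a random pinning amplitude and a random tilt force. Write $z_t(h)=\sum_yh_yz_{t,y}$, and similarly for $\mu$. The running couplings are

$$g_t=L^{-2}\|z_t(1)\|_2^2,\qquad\sigma_t=L^{-2}\|\mu_t^1(1)\|_2^2 .$$

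Directly from $F_0$ we have $g_0=(\lambda/2T)^2(1+O(\lambda))$ and $\sigma_0=0$. Define a potential in the shift $u$ by

$$S_{t',t}(u)=\sum_y\Big[2e^{-c_t(0)/2}\operatorname{Re}(z_{t',y}e^{iu_y})+\mu_{t',y}\cdot\nabla u_y\Big].$$

**Proposition 3 (irrelevant operators).** *Let $t\le t_*$ and $w\le t-t'=O(|\log\lambda|)$. Put $\epsilon=\lambda^{-C}e^{-c(t-t')}$.*

*(a) Let $\Gamma$ be a probe at time $t$. Let $u$ be independent of $\theta$, and be a Gaussian field of covariance at most a constant times $C_{t,*}$, plus an arbitrary constant. Then in $L^8$*

$$D_\Gamma\tilde F_t^{\le t'}(\theta+u)=D_\Gamma S_{t',t}(u)+O(\epsilon).$$

*(b) Consider test functions $h$ supported in $n$ balls of radius $\ell$, with bounded Hölder-$\frac12$ norm on that scale. Up to $O(n^C\epsilon)$, the joint moments of order at most four of $\ell^{-1}z_{t'}(h)$ and $\ell^{-1}\mu^j_{t'}(h)$ are those of independent Gaussian white noises of intensities $g_{t'}$ and $\sigma_{t'}$.*

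With $N$ large, $\epsilon$ is below any prescribed power of $\lambda$. We call such errors *negligible*.

**Proposition 4 (flow).** *There is $c'>0$ such that, for $t\le t_*$ and $2\le p\le c'\lambda^{-2}$,*

$$\|V_{t,x}\|_p+\|Z_{t,x}\|_p+\|\tilde Y_{t,x}\|_p\le C\lambda\sqrt p.\tag{8}$$

*If $t-t'=O(|\log\lambda|)$, then $D_\Gamma\tilde F_t^{>t'}=\tilde O(\lambda^2)$ for every probe at time $t$. For $t\le t_*-w$,*

$$\frac{4\pi}{\alpha^2}e^{2\tau t}g_t=y(t)+\tilde O(\lambda^3),\qquad\sigma_t=\frac1{16\pi}\int_0^ty(l)^2dl+\tilde O(\lambda^3).\tag{9}$$

These three propositions are proved in appendices A, B and C respectively.

## IV. Finite Size

Let $\xi_t$ be the diffusion that starts at $\xi_\infty=\theta$ and runs towards smaller $t$, with covariance rate $\dot C_t$ and drift $\dot C_tDF_t$. In this section $\langle\cdot\rangle$ denotes its expectation.

We use two standard facts [13]. First, $DF_t(\xi_t)$ is a martingale. Second, $\xi_t$ has the law of $\theta+\zeta$, where $\zeta$ has covariance $C_{t,\infty}$ and is reweighted by $e^{F_t(\theta+\zeta)-F_\infty(\theta)}$.

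### A. Removing the cutoff

The first lemma says that locally rare environments stay rare under the Gibbs measure.

**Lemma 5.** *Let $t\le t_*$ and $R\ge1$. If $h\ge0$ depends only on the phases in a ball $B$ of radius $R\ell$, then*

$$E\langle h(\xi_t)\rangle\le e^{CR^4}(\log L)^2\,Eh .$$

*Proof.* Let $\zeta'$ be the conditional mean of $\zeta$ given $\zeta|_B$, and let $\Sigma$ be its covariance. The independent remainder $\zeta-\zeta'$ vanishes on $B$. Integrating it first gives the free energy $F'$ for the covariance $C_\infty-\Sigma$. Since $\theta$ is uniform,

$$E\langle h(\xi_t)\rangle=E\big[h(\theta)\,E_{\zeta'}e^{F'(\theta)-F_\infty(\theta-\zeta')}\big].$$

The function $F'(\theta)+\frac12\theta\cdot(C_\infty-\Sigma)^{-1}\theta$ is the logarithm of a Laplace transform, so it is convex. In $e^{F_\infty}=E_{\zeta'}e^{F'(\cdot+\zeta')}$ we may therefore bound $F'$ below by its tangent paraboloid at $\theta$. The two integrals are then Gaussian, and the slope of the paraboloid drops out. The inner average is at most

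$$\frac{\det C_\infty}{\det(C_\infty-\Sigma)}=\det(1+\mathsf N^{-1}\mathsf S).$$

Here $\mathsf N$ and $\mathsf S$ are the restrictions to $B$ of $C_{t,\infty}C_tC_\infty^{-1}$ and $C_{t,\infty}^2C_\infty^{-1}$.

By (4), the first operator is comparable to $\dot C_t$. The second is comparable to $\omega^{-1}(1+\ell^2\omega)^{-6}$ on the nonzero modes. It is thus the covariance of a field of variance $O(\log^2L)$, whose $j$th gradient has variance $O(\ell^{-2j})$ for $1\le j\le4$.

Split this field into its value at the centre of $B$ and the rest. The first part has rank one and contributes a factor at most $CR^2\log^2L$. The rest, smoothly cut off outside $B$, has mean square $\|\cdot\|_t$ norm at most $CR^4$. It contributes at most $e^{CR^4}$. ∎

For fields such as $Y_t$, write $|Y_t|^2=\ell^{-2}\sum_x|Y_{t,x}|^2$.

**Lemma 6.** *If $c_K$ is small enough, then*

$$E\Big\langle\int_0^{t_*}\big(|Y_t-\tilde Y_t|^2+|Y_t-V_t|^2\big)(\xi_t)\,dt\Big\rangle\le L^{-100}.$$

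*Proof.* All forces are deterministically bounded by $L^C$. By Proposition 2, $Z_{t,x}$ is within $\delta/2$ of its conditional average on a ball of radius $C\ell$. Apply (8) and Markov's inequality, with $p$ a small multiple of $\lambda^{-2}$. Then (7) gives

$$|\tilde Y_{t,x}-V_{t,x}|\le L^Ch_{t,x},\qquad0\le h_{t,x}\le1,\qquad Eh_{t,x}\le e^{-c''/\lambda^2},$$

where $h_{t,x}$ depends only on the phases in that ball.

Let $e=F_{t_*}-\tilde F_{t_*}$. Apply Itô's formula to $F_t-\tilde F_t$, first along $\xi_t$ and then along the diffusion in which $V$ replaces the force $Y$. Given $\xi_{t_*}$, this yields

$$e+\tfrac12\Big\langle\int|Y-\tilde Y|^2\Big\rangle=\tfrac12\Big\langle\int(|\tilde Y|^2-|V|^2)\Big\rangle,\qquad e\ge\Big\langle\int V\cdot(\tilde Y-V)\Big\rangle_V .$$

By Lemma 5, the first right hand side has mean at most $L^Ce^{-c''/\lambda^2}$.

For the second, Lemma 5 bounds the density of $\xi_{t_*}$ by $C\log^2L$, so we may start from the uniform law. At each time only the noises attached to $O(\ell^2)$ sites affect $h_{t,x}$. Remove the drift of these noises. Since $V$ is bounded, the Girsanov density has $L^2$ norm at most $e^{Ct_*}$. Without this drift, the phases on which $h_{t,x}$ depends are uniform. Hence $E\langle h_{t,x}\rangle_V\le L^Ce^{-c''/2\lambda^2}$.

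Finally $\lambda^{-2}\ge c_K^{-1}\log L$, so these bounds are below any required power of $L$. ∎

### B. Proof of Theorem 1

We ignore errors whose squared $L^2$ norm integrates over $t$ to $O(L^{-1})$. Lemma 6 then lets us replace $Y$ by $V$ along the diffusion. For a localised function $h$, Lemma 5 and Hölder's inequality give

$$E\langle h(\xi_t)^2\rangle\le C\|h\|_p^2,\qquad p=\log^8\lambda.\tag{10}$$

Take $b=\dot C_tf$. The martingale property gives

$$\partial_bF_\infty=\Big\langle\ell^{-2}\sum_x(\Gamma_{t,x}^{1/2}f)\cdot Y_{t,x}(\xi_t)\Big\rangle .$$

Since $f\cdot\dot C_tf\le C\min(1,|r|^2/\ell^2)$, equations (8) and (10) imply

$$\|\partial_{\dot C_tf}F_\infty\|_2=\tilde O(\lambda)\min(1,|r|/\ell),\qquad t\le t_*.\tag{11}$$

For $w\le t\le t_*-w$ we need more precision. Take $b=\dot C_t\delta_0$, and let $h$ be the localisation of $\ell^{-2}\sum_x(\Gamma_{t,x}^{1/2}\delta_0)\cdot V_{t,x}$. It is bounded, and $h=\tilde O(\lambda)$. By Itô's formula,

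$$\langle h(\xi_t)\rangle=\mathcal P_{t,\infty}h+\int_t^\infty\big\langle(D\mathcal P_{t,s}h\cdot\dot C_sDF_s)(\xi_s)\big\rangle\,ds .$$

For $s\le t_*$, Lemma A1 below, (8) and (10) bound the integrand in $L^2$ by $\tilde O(\lambda^2)(1+(s-t)^{-1/2})e^{t-s}$.

For $s>t_*$ we have $\dot C_s\le C\log^2L\;\dot C_{s'}$ for every $s'\in[t_*-1,t_*]$. The martingale property and Lemma 6 then bound the force by a fixed power of $\lambda^{-1}$. Lemma A1 supplies a factor $\tilde O(e^{-w})$, so this part is negligible.

By (7) and Proposition 4, $h=\partial_b\tilde F_t^{\le t-w}+\tilde O(\lambda^2)$. Now apply Proposition 3(a) with $u$ of covariance $C_{t,\infty}$. The zero mode averages the $z$ terms away, leaving

$$\partial_bF_\infty=\mu_{t-w}(\nabla b)+\tilde O(\lambda^2)\quad\text{in }L^2 .$$

The same holds for translates of $b$. Proposition 3(b) and (9) therefore give, when also $4\ell<|r|$,

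$$\|\partial_{\dot C_tf}F_\infty\|_2^2=2\sigma_t\sum_x|\nabla\dot c_t(x)|^2+\tilde O(\lambda^3).\tag{12}$$

It remains to sum over scales. Put $I=4\int_0^\infty x^3\psi^2dx$. From the definition of $W_\ell$,

$$\int_0^\infty(\kappa\ell^2W_\ell)^2dt=I\kappa^2\omega^{-2}+O(\omega^{-1}),\qquad\sum_x|\nabla\dot c_t|^2=\frac{I\kappa^2}{2\pi}+O(\ell^{-1}).$$

By translation invariance, $\|\partial_{Af}F_\infty\|_2^2$ is a positive linear functional of the multiplier $A^2$. On the nonzero modes, the term $O(\omega^{-1})$ and the range $t>t_*$ are dominated by a multiple of $\int_0^{t_*}(\ell^{-1}+1_{t>t_*-1})\dot C_t^2\,dt$. They contribute $\tilde O(\lambda^2)$ by (11), as do the times not covered by (12). Since $t_*\le\lambda^{-2}$,

$$\|\partial_{\mathcal Cf}F_\infty\|_2^2=\frac{\kappa^2}\pi\int_0^{\log|r|}\frac{dt}{16\pi}\int_0^ty(l)^2dl+\tilde O(\lambda).$$

With $\kappa=4\pi+O(\lambda)$ and (3), this is (2). ∎

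## V. Conclusion

In the window of Theorem 1, the corrections omitted in [4] change the correlator by only $\tilde O(\lambda)$. The $\log^2r$ term above $T_c$, and its departure from $2\tau^2$ below $T_c$, are proved properties of the lattice model.

The smallness of $\lambda^2\log L$ is needed to remove the cutoff. A block carries a force of order one with probability at most $e^{-c/\lambda^2}$, and we require that there be no such block. On larger lattices these blocks must be treated rather than excluded, so the limit $L\to\infty$ remains open. We have not computed $c_K$, and we do not claim that it covers the parameters simulated in [4].

## Appendix A: Locality

### 1. Gaussian smoothing

Let $s<t\le t_*$, $v=t-s$ and $B=B(y,R\ell_s)$ with $R\ge1$. For a real vector $q$ supported in $B$, put

$$Q=\sum q_x,\qquad\mathbf d=\sum q_x(x-y),\qquad n^2=q\cdot\dot C_sq .$$

Suppose $R\ell_s\le\ell_t$ and $\|b\|_t\le1$. By (4), $|\nabla^jb|\le C\ell_t^{-j}$ for $j\le2$. Multiply the first two Taylor remainders of $b$ at $y$ by a smooth cutoff equal to one on $B$. The results have $\|\cdot\|_s$ norms at most $CR^2e^{-v}$ and $CR^3e^{-2v}$. Hence

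$$|q\cdot b-Qb_y|\le CR^2e^{-v}n,\qquad|q\cdot b-Qb_y-\mathbf d\cdot\nabla b_y|\le CR^3e^{-2v}n.\tag{A1}$$

Write $q=Q\delta_y+q'$. Applying (A1) with $b=\dot C_t\delta_y$, and then taking the supremum over $b$, gives

$$|q'\cdot\dot C_t\delta_y|+(q'\cdot\dot C_tq')^{1/2}\le CR^2e^{-v}n.\tag{A2}$$

Integrate the resulting lower bound on $q\cdot\dot Cq$ over times beyond $s+2\log R+C$. Add $q\cdot C_{s,s+1}q\ge cn^2$. For $v\ge1$ this yields

$$q\cdot C_{s,t}q\ge Q^2\,U+cn^2,\qquad U=c_t(0)-c_s(0)-C\log2R.\tag{A3}$$

**Lemma A1.** *Let $G$ depend only on the phases in $B$, and let $0\le\Gamma\le C\dot C_t$. Then, pointwise,*

$$|D_\Gamma\mathcal P_{s,t}G|\le CR^a(1+v^{-1/2})e^{-v}(\mathcal P_{s,t}|G|^2)^{1/2}.$$

*For $s\le t_*-1$, also $|\mathcal Z_sG|+|\mathcal M_sG|\le CR^a\ell_s(\Pi_0\mathcal P_{s,*}|G|^2)^{1/2}$.*

*Proof.* Gaussian integration by parts gives $|\partial_b\mathcal P_{s,t}G|^2\le(b\cdot C_{s,t}^{-1}b)\,\mathcal P_{s,t}|G|^2$. This suffices if $v\le1$, $R\ell_s>\ell_t$ or $U<1$.

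Otherwise write $b=b_y+(b-b_y)$ on $B$. The same inequality handles the second part, using its cut off extension. By (A3), the shift on $B$ contains an independent constant of variance $U$. The law of this constant modulo $2\pi$ has logarithmic derivative $O(e^{-U/2})=O(R^ae^{-v})$, which handles the first part.

The same constant gives the bound on $\mathcal Z$. For $\mathcal M$, the cut off coordinate function has $\|\cdot\|_s$ norm at most $CR^2\ell_s$. ∎

The proof applies to any function of the shift that is local and is unchanged by adding the constant $2\pi$.

**Lemma A2.** *Let $G_y$ be vector valued, have mean zero, and depend only on the phases in $B(y,\rho)$, with $\rho\ge1$. Suppose $G_y=0$ for $y$ outside $n$ balls of radius $\rho$. Suppose also that $\|G_y\|_q\le mq^\beta$ for all $q\ge2$, with $\beta\in\{\frac12,1\}$. Then*

$$\Big\|\rho^{-2}\sum_yG_y\Big\|_p\le Cm(\sqrt{pn}+p^\beta).$$

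*Proof.* Split the sum into $O(\rho^2)$ classes of $O(n)$ independent terms, and symmetrise with random signs $\varepsilon_y$. For even $p$, expanding the power shows that $E|\sum\varepsilon_yG_y|^p\le E(\sum\varepsilon_y|G_y|)^p$. Now apply the scalar Hoeffding or Bernstein inequality. ∎

We write each source, minus its mean, as a sum of *pieces* $\Theta^R_{s,y}$, for $R=1,2,4,\dots$. These are the increments of its conditional averages on the balls $B(y,R\ell_s)$. Wherever Proposition 2 is known,

$$|\Theta^R_{s,y}|\le C\delta^2e^{-cR}.\tag{A4}$$

### 2. Proof of Proposition 2

We use induction on the step $[s_n,s_{n+1})$, measuring distances $d$ in units of $e^{s_{n+1}}$. A test vector at $y$ is a vector $b$ supported within distance 4 of $y$, with $\|b\|_{s_{n+1}}\le1$. In this proof $\Delta$ denotes the change under an arbitrary shift of the phases in a set $\mathcal U$.

Write $V_x=X_x+D_{t,x}\mathcal N$, where $\mathcal N=\tilde F^{>\max(s_{n-1},0)}$. Let $k(d)=e^{-3d}(1+d)^{-3}$. Let $h(t)$ be the least number such that, for test vectors $b,b'$ at $y,y'$,

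$$|\partial_b\mathcal N|\le h,\qquad|\partial_b\partial_{b'}\mathcal N|\le h\,k(d(y,y')),\qquad|\Delta\partial_b\mathcal N|\le he^{-2d(y,\mathcal U)}.$$

The induction hypothesis is that $h(s_n)\le\delta$, and that earlier steps satisfy, in their own units,

$$|V_x|\le C\delta,\qquad|\Delta V_x|\le C\delta e^{-2d(x,\mathcal U)}.\tag{A5}$$

*The inherited force.* Let $d=d(x,\mathcal U)\ge8$. A piece contributing to $\Delta Z_x$ must meet both $\mathcal U$ and the support of the probe. It comes from a step $m\le n-2$, so (A5) bounds it by $C\delta^2\exp(-16^{n-m}d/4)$. Summing with Lemma A1 gives $|\Delta Z_x|\le C\delta^2e^{-16d}$.

Since the cut is bounded and 1-Lipschitz, $|\Delta\operatorname{cut}Z_x|\le C\delta e^{-16d}$ for all $d$. It is then smoothed for at least unit time. Integrating by parts, $X_x$ and its first two derivatives or differences are $O(\delta)$. Each derivative or difference brings a factor $e^{-8d}$, where $d$ is its distance from $x$. For $n\le1$ these bounds hold directly, since $F_0$ has size $O(\lambda)$.

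*The new force.* Let $\mathcal A=\frac12\dot C_t\!:\!D^2+\ell^{-2}\sum_xV_x\cdot D_{t,x}$. Differentiating the equation for $\mathcal N$ gives

$$\begin{aligned}(\partial_t-\mathcal A)\partial_b\mathcal N&=\ell^{-2}\textstyle\sum_xV_x\cdot\partial_bX_x,\\(\partial_t-\mathcal A)\partial_b\partial_{b'}\mathcal N&=\ell^{-2}\textstyle\sum_x(\partial_bV_x\cdot\partial_{b'}V_x+V_x\cdot\partial_b\partial_{b'}X_x),\\(\partial_t-\mathcal A)\Delta\partial_b\mathcal N&=\ell^{-2}\textstyle\sum_x\big(\Delta V_x\cdot\partial_b(V_x+\Delta V_x)+V_x\cdot\Delta\partial_bX_x\big).\end{aligned}$$

In two dimensions $k*k\le Ck$ and $k*e^{-2d}\le Ce^{-2d}$. The maximum principle therefore gives $h(t)\le\delta+C\int(\delta+h)^2$. Hence $h\le2\delta$ throughout the step. This proves existence, (A5), and the stated bounds on $Z$ and $\tilde Y$.

*The next initial value.* At $t=s_{n+1}$ the next step starts from $\tilde F^{>s_n}=\mathcal N-\mathcal P_{s_n,t}\mathcal N_{s_n}$. This satisfies the three weighted bounds with $h=3\delta$.

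It is also the time integral of the smoothed sources of this step, and $\ell^{-2}\sum_x|\partial_b\Theta_x|\le C\delta^2$. So its first derivatives are $O(\delta^2)$. Its second derivatives are too, after one integration by parts.

The geometric mean of the two sets of bounds has size $C\delta^{3/2}$ and decays at least like $e^{-d}$. In the new units this decay is $e^{-16d}$, and each new test vector is a sum of boundedly many old ones. Thus $h(s_{n+1})\le C\delta^{3/2}\le\delta$. ∎

## Appendix B: Irrelevant Operators

We prove Proposition 3 using only the deterministic bound (A4).

*(a)* Let $G$ be a piece at $(s,y)$ with $s\le t'$, and put $v=t-s$. Expand $G$ in the characters $e^{iq\cdot\theta}$. Represent the norm of $D_\Gamma$ as the mean square of $\partial_b$, with $b$ Gaussian of covariance $\Gamma$.

The left side of (a) multiplies the mode $q$ by $i(q\cdot b)\,e^{iq\cdot u}e^{-q\cdot C_{s,t}q/2}$. The corresponding term of $S$ multiplies it by

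$$\begin{cases}iQb_y\,e^{iQu_y}\,e^{(c_*(0)-c_t(0)-q\cdot C_{s,*}q)/2},&Q=\pm1,\\ i(\mathbf d\cdot\nabla b_y)\,e^{-q\cdot C_{s,*}q/2},&Q=0,\\0,&|Q|\ge2.\end{cases}$$

We claim that the two multipliers differ by at most $CR^ae^{-2v}$, in mean square over $b$ and $u$. This is trivial unless $R^ae^{-v}$ is small. In that case (A3) provides the damping $(CR^ae^{-v})^{Q^2}e^{-cn^2}$, which absorbs all powers of $n$ and $Q$. There are three cases.

- For $|Q|\ge2$ the damping alone suffices.
- For $|Q|=1$ it gives one factor $R^ae^{-v}$. By (A1) and (A2), replacing $q$ by $Q\delta_y$ in $q\cdot b$, $q\cdot u$ and $q\cdot C_{t,*}q$ costs a second factor.
- For $Q=0$, $q\cdot b$ gives one factor, and dropping $q\cdot u$ and $q\cdot C_{t,*}q$ costs another. Replacing $q\cdot b$ by $\mathbf d\cdot\nabla b_y$ costs two factors, by (A1).

Given $b$ and $u$, the errors have mean zero and are local in $\theta$. Summing over $y$ by Lemma A2 loses only a factor $R^2e^v$. Summing over $R$ and $s\le t'$ then gives an $L^2$ error $Ce^{t'-t}$. By Lemmas A1 and A2, both sides of (a) are $O(\log L)$ in $L^{16}$. Interpolation proves (a).

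*(b)* Discard the pieces of radius greater than $\rho=e^{t'}/\lambda$, at negligible cost. Divide $\Lambda$ into cells of side comparable to $\rho$. By Lemmas A1 and A2, the sums of $z_{t'}$ and $\mu_{t'}$ over a cell are $O(\rho\log L)$ in each fixed $L^p$. They have mean zero and are independent beyond a bounded number of cells.

By the same lemmas, making $h$ constant on cells changes the normalised sums by $O(\sqrt{n\rho/\ell}\,\log L)$. A cumulant of order $j\ge3$ is then at most $Cn(\ell/\rho)^2(\rho\log L/\ell)^j$.

Translation invariance identifies the covariances with $g_{t'}$ and $\sigma_{t'}$. Invariance under rotation of the phases gives $E[zz]=E[z\mu]=0$. Lattice symmetry makes the covariance of $\mu$ a multiple of the identity. ∎

## Appendix C: RG Coefficients

We prove Proposition 4 by induction on the steps, with hypotheses

$$\|V_{s,y}\|_p\le A\lambda\sqrt p\quad(p\ge2),\qquad g_s+\sigma_s\le A_0\lambda^2 .$$

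The first is automatic for $p\ge p_0=(C\delta/A\lambda)^2$. The moment bound at time $t$ uses the second hypothesis only at time $t-w$. The flow at time $t$ uses the first only up to time $t$. Constants $C$ do not depend on $A$, $A_0$ or $\delta$.

### 1. Moments

Fix $p\le p_0$. By the first hypothesis and (A4),

$$\|\Theta^R_{s,y}\|_q\le CA^2\lambda^2q,\qquad\|\Theta^R_{s,y}\|_q\le C\delta A\lambda\sqrt q\,e^{-cR}.$$

Consider the contribution to $D_\Gamma\tilde F_t$ of the pieces of radius $R$ at time $s=t-v$. By Lemmas A1 and A2, its $L^p$ norm is at most $CR^a(1+v^{-1/2})$ times either of

$$A^2\lambda^2(\sqrt p+pe^{-v}),\qquad\delta A\lambda\sqrt p\,e^{-cR}.\tag{C1}$$

Using the first bound for $R\le\log^2\lambda$ and the second otherwise gives $D_\Gamma\tilde F_t^{>t'}=\tilde O(\lambda^2)$.

For $p\le p_0$ the first bound is at most $A\lambda\sqrt p\,(A\lambda+C\delta e^{-v})$. Taking the geometric mean of the two, the times $v\le w$ contribute at most

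$$CA\lambda\sqrt p\,\big(\delta+w\sqrt{A\lambda}\big).$$

In the current step the first hypothesis is not yet known. There we let $\bar A\ge A$ be the best constant, which is finite, and use only the second bound in (C1). This contributes $C\delta\bar A\lambda\sqrt p$.

If $t\le w$, only the initial sources remain, and they contribute $C\lambda\sqrt p$. Otherwise it remains to bound $D_\Gamma\tilde F_t^{\le t-w}$. By Proposition 3 its $L^2$ norm is at most $C\sqrt{A_0}\lambda$, because $\operatorname{tr}\Gamma\le C\ell^2$ and $\operatorname{tr}(\omega\Gamma)\le C$.

To pass to $L^p$, write it as a sum over cells, as in appendix B. Each cell contributes at most $\lambda^{-C}e^{-w}$ in $L^p$. Group the cells into squares of side $\ell e^{-w/2}$, separated by corridors a few cells wide. By Lemma A2 the corridors contribute at most $\lambda^{-C}e^{-w/4}$. The $O(e^w)$ squares give independent terms $X_i$ with $\|X_i\|_p\le\lambda^{-C}e^{-w/2}$.

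For independent centred vectors in a Hilbert space, the inequality of [18] reads

$$\Big\|\sum X_i\Big\|_p\le C\sqrt p\,\Big\|\sum X_i\Big\|_2+Cp\,\big\|\max|X_i|\big\|_p .$$

For $p\ge4$ the last term is negligible.

These estimates apply equally to $Z$, to $\tilde Y$ and to the new part of $V$. They give

$$\bar A\le\max\big(A,\;C(1+\sqrt{A_0})+C\delta\bar A+o(1)\big).$$

Choose $A$ large in terms of $A_0$, and $\delta$ small. Then $\bar A=A$, and (8) follows. In particular, by (7), $V-\tilde Y$ is smaller than any power of $\lambda$.

### 2. Reduction to a Gaussian calculation

By definition,

$$\dot g_t=2\ell^{-2}\operatorname{Re}E\big[\overline{z_t(1)}\,\mathcal Z_t\Theta_{t,0}\big],\qquad\dot\sigma_t=2\ell^{-2}E\big[\mu^1_t(1)\,\mathcal M^1_t\Theta_{t,0}\big].$$

We treat $g$; the argument for $\sigma$ is the same. The second factor has mean zero, and correlations decay exponentially on the scale $\ell$. So we may localise all sources and replace the function $1$ by a smooth cutoff $\chi$ of radius $C\ell\log^2\lambda$.

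Lemmas A1 and A2 show that $z(\chi)$ changes by $\ell\,\tilde O(\lambda^2)$ over any time interval of length $O(|\log\lambda|)$ ending at $t$. Hence $z_t(\chi)=\ell\,\tilde O(\lambda)$ in $L^2$, by Proposition 3(b) or by the initial condition. This gives the crude bound $\dot g,\dot\sigma=\tilde O(\lambda^3)$, which suffices for $t=O(|\log\lambda|)$.

For later times put $t'=t-w$ and $t''=t-N'|\log\lambda|$, with $N'$ large compared with $N$. Then

$$\Theta_{t,0}=\tfrac12|D_{t,0}\tilde F_t^{\le t'}|^2+D_{t,0}\tilde F_t^{\le t'}\cdot D_{t,0}\tilde F_t^{>t'}+\tilde O(\lambda^4).$$

Split $z_t(\chi)$ at time $t'$ as well. The term of formal order $\lambda^3$ involves only sources older than $t'$. By Proposition 3 it is a third moment of centred Gaussians up to negligible errors, so it is negligible.

In the terms of order $\lambda^4$, replace $\tilde F^{\le t'}$ by $\tilde F^{\le t''}$ and $z_{t'}$ by $z_{t''}$. Also replace each source with $s\in[t',t]$ by $\frac12|D_{s,y}\tilde F_s^{\le t''}|^2$, which changes it by $\tilde O(\lambda^3)$. These errors are again localised, so Lemmas A1 and A2 bound their total effect on $\dot g$ by $\tilde O(\lambda^5)$.

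Next, Proposition 3(a) and Lemma A1 replace $\tilde F_s^{\le t''}$ by $S_{t'',s}$. What remains is a Gaussian average of products of four linear statistics of $z_{t''}$ and $\mu_{t''}$. By (4), the random test functions have Hölder norms with bounded moments. Proposition 3(b) thus replaces the two fields by white noises. The sums over blocks cost a factor $e^{Cw}$, which the choice of $N'$ absorbs. Finally $g_{t''}=g_t+\tilde O(\lambda^3)$.

### 3. The coefficients

Let $z$ and $\mu$ now be these white noises, and write $S_t=S_{t'',t}$. Put $\bar c=c_t-c_{t'}$, $m=C_{t',t}\nabla^*\mu$, $z^+=z$ and $z^-=\bar z$. Up to a constant, the second order potential $\frac12(\mathcal P_{t',t}S_{t'}^2-S_t^2)$ equals

$$\begin{aligned}\mathcal N={}&\tfrac12e^{-c_t(0)}\sum_{x,y}\sum_{\varepsilon,\varepsilon'=\pm}z_x^\varepsilon z_y^{\varepsilon'}e^{i\varepsilon u_x+i\varepsilon'u_y}\big(e^{-\varepsilon\varepsilon'\bar c(x-y)}-1\big)\\&+2e^{-c_t(0)/2}\sum_y\operatorname{Re}(im_yz_ye^{iu_y}).\end{aligned}$$

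By translation invariance, $\dot g$ is, up to $\tilde O(\lambda^5)$, the quartic part of

$$L^{-2}\operatorname{Re}E\big[\overline{\mathcal Z(S+\mathcal N)}\;\mathcal Z\big(D(S+\mathcal N)\cdot\dot C_tD(S+\mathcal N)\big)\big].$$

The two terms containing $\mu$ are $\pm2gE[m_0\dot m_0]$, and they cancel. In the others, the charge carried by $DS$ must be paired with an opposite charge of $\mathcal N$. The neutral and the doubly charged parts of $\mathcal N$ give respectively the two terms of

$$2g^2e^{-c_t(0)}\sum_x\Big[(\dot c_t(0)-\dot c_t(x))(e^{\bar c(x)}-1)+(\dot c_t(0)+\dot c_t(x))(e^{-\bar c(x)}-1)\Big].$$

Replacing $\bar c$ by $c_t$ affects only $|x|\le e^{t'}$. By (5) it costs $O(g^2e^{-2w})$. The sum is then a bounded total derivative:

$$\dot g=-g^2\dot{\mathcal I}+\tilde O(\lambda^5),\qquad\mathcal I(t)=4e^{-c_t(0)}\sum_x(\cosh c_t(x)-1).\tag{C2}$$

For $\sigma$, pairing $z$ with $\bar z$ inside one factor leaves no dipole moment, so $\mathcal M$ annihilates that term. Only $\partial_t\,L^{-2}\|\mathcal M^1\mathcal N\|_2^2$ survives. The same replacement of $\bar c$ gives

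$$\dot\sigma=g^2\dot{\mathcal J}+\tilde O(\lambda^5),\qquad\mathcal J(t)=\sum_xx_1^2\,e^{2c_*(x)-2c_*(0)}\big(1-e^{-c_t(x)}\big)^2.\tag{C3}$$

From (5) and $|\tau|t\le K$,

$$\mathcal I(t)=\frac{4\pi}{\alpha^2}\int_0^te^{2\tau s}ds+O(1),\qquad\mathcal J(t)=\frac\pi{\alpha^4}\int_0^te^{4\tau s}ds+O(1).$$

Since $t\le\lambda^{-2}$, equation (C2) integrates to $g_t^{-1}=g_0^{-1}+\mathcal I(t)+\tilde O(\lambda^{-1})$. As $4\pi/\alpha^2=\frac\pi2e^{-2\gamma_E}$, this is the first formula in (9). Integrating (C3) by parts gives the second.

These formulas imply $g_t+\sigma_t\le A_0\lambda^2$, with $A_0$ depending only on $K$. This closes the induction. ∎
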